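\documentclass[aps,prl,reprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact dimer on a sphere for any angular momentum and mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the spectrum and the wave functions of two atoms with zero-range interaction on a sphere, for any total angular momentum $j$ and any mass ratio. We also prove three properties that hold at every scattering length. For equal masses the binding energy strictly grows under $j\to j+2$, and an analogous law holds for any rational mass ratio. The equal-mass dimer is squeezed across its direction of motion for every $j\ge2$. Finally, the quasi-one-dimensional model of this dimer gives its binding energy with relative error $O(1/j)$, uniformly from tight binding to the noninteracting limit.
\end{abstract}

\maketitle

Exact two-body solutions connect the interaction between particles to measurable energies. They give the levels of atom pairs in harmonic traps \cite{busch}, the effective coupling in waveguides \cite{olshanii}, and the relation between finite-volume spectra and phase shifts \cite{luscher}. These solutions rely on removing the center-of-mass motion. On a curved surface this step is not available, and each value of the total angular momentum $j$ poses a different problem. The sphere is the basic example, and it has become relevant with the realization of shell-shaped gases \cite{guo,carollo,jia}.

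Several parts of the spherical problem are understood. Shchepetilov identified special sectors in which it reduces to one differential equation \cite{shchepetilov}, and Shi and Zhai analyzed $p$-wave dimers \cite{shi}. For equal masses and zero-range $s$-wave interaction, Schuh and Luu wrote the quantization condition for any $j$ as an infinite series of $3j$ symbols \cite{schuh}. They summed it for $j=0,1,2$ and noted that higher $j$ can be treated case by case with increasing effort. Tononi, Petrov, and Lewenstein \cite{tpl} found the wave functions for $j=0,1$ and solved coupled differential equations numerically for $j\ge2$. They discovered that rotation squeezes the dimer and strengthens its binding, and they explained this by a harmonic model for $j\gg1$. The $j=0$ solution has recently been applied to fermionic pairing \cite{frigato}.

In this Letter, we solve the zero-range problem for all $j$ and all mass ratios at once. The quantization condition is a finite sum of digamma functions, and the wave function is a sum of $j+1$ differentiated Legendre functions. We then prove that the enhanced binding and the squeezing require neither large $j$ nor a particular scattering length, and we determine the order of the error of the harmonic model. Complete derivations are in the Supplemental Material. We set $\hbar$ and the sphere radius to one and the reduced mass to $1/2$.

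The kinetic energy of atoms with masses $m_{1,2}$ is $\hat T=w_1\hat L_1^2+w_2\hat L_2^2$, where $w_i=1/(2m_i)$ and $w_1+w_2=1$. We denote the imbalance by $\sigma=w_1-w_2$ and use the variables
\begin{equation}
u=\vec e\cdot\vec r_1,\quad v=\vec e\cdot\vec r_2,\quad z=\vec r_1\cdot\vec r_2=\cos\theta,
\end{equation}
with $\vec e=(1,i,0)$. By rotational symmetry it suffices to take the projection $m=j$. The contact amplitude is then proportional to $u^j$, so that
\begin{equation}\label{BP}
\begin{aligned}
&(\hat T-E)\Psi=u^j\delta(\vec r_1,\vec r_2),\\
&\Psi=\frac{u^j}{2\pi}\ln\frac a\theta+o(1)\quad(\theta\to0),
\end{aligned}
\end{equation}
where the second line is the Bethe-Peierls condition with scattering length $a$. The binding energy on a plane is $\kappa^2$, with $\kappa=2e^{-\gamma_E}/a$.

We label free states with angular momenta $l_1,l_2$ by $N=l_1+l_2+1$ and $k=l_1-l_2$. The source in Eq.~(\ref{BP}) couples only to
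\[
k=-j,-j+2,\dots,j,\qquad N=j+1+2n,\quad n\ge0 .
\]
Sums over $k$ or $k'$ run over these $j+1$ values unless stated otherwise, and $k_\pm=(j\pm k)/2$. The free energies are
\begin{equation}\label{levels}
E_{Nk}=(N^2+k^2+2\sigma Nk-1)/4 .
\end{equation}
Their contact weights factorize, by the classical formula for $3j$ symbols with zero projections \cite{varshalovich}:
\begin{equation}\label{W}
\begin{aligned}
W_{Nk}&=(2l_1+1)(2l_2+1)\begin{pmatrix}l_1&l_2&j\\0&0&0\end{pmatrix}^2\\
&=(N^2-k^2)\,p_k\,R(N).
\end{aligned}
\end{equation}
Here $A_n=4^{-n}\binom{2n}{n}$ and
\begin{equation}\label{pR}
p_k=A_{k_+}A_{k_-},\qquad R(x)=\sum_k\frac{p_k}{x-k}.
\end{equation}
At fixed $k$ both the weights and the energies are rational in $N$, so the sum over $N$ can be done exactly. We define
\begin{gather*}
s_k=\sqrt{4E+1-(1-\sigma^2)k^2},\qquad\nu_k=s_k-\sigma k,\\
\Omega(x)=\tfrac12\left[\psi\!\left(\tfrac{j+1+x}2\right)+\psi\!\left(\tfrac{j+1-x}2\right)\right],
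\end{gather*}
where $\psi$ is the digamma function and $s_{-k}=s_k$. The quantization condition is
\begin{widetext}
\begin{equation}\label{main}
\ln\kappa=\sum_kp_k\,\frac{(\nu_k^2-k^2)R(\nu_k)}{s_k}\,\Omega(\nu_k)
+\sum_{k,k'}\frac{p_kp_{k'}\,(k'^2-k^2)\,\Omega(k')}{k^2+k'^2+2\sigma kk'-1-4E},
\end{equation}
and the corresponding wave function is
\begin{equation}\label{wave}
\Psi=-\frac{u^j}{4}\sum_k(-1)^{k_+}\binom{j}{k_+}
\frac{\nu_k^2-k^2}{s_k\,\Delta(\nu_k)\sin\pi\lambda_k}\;\hat Q_k(\lambda_k)\,P_{\lambda_k}(-z).
\end{equation}
Here $\lambda_k=(\nu_k-k-1)/2$, $\Delta(x)=\prod_k(x-k)$, $P_\lambda$ is the Legendre function, and
\begin{equation}\label{Q}
\hat Q_k(\lambda)=\prod_{i=0}^{k_--1}(\hat\vartheta+\lambda-2i)\prod_{i=0}^{k_+-1}(\hat\vartheta-\lambda-1-2i),
\qquad \hat\vartheta=\Big(\frac vu-z\Big)\partial_z-u\,\partial_u .
\end{equation}
\end{widetext}
Removable singularities are understood as limits. Equation~(\ref{main}) has one root between any two consecutive distinct levels $E_{Nk}$ and one root below all of them. The remaining eigenstates are free states that vanish at contact.

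For $j=1$ the double sum vanishes. With $s=\sqrt{4E+\sigma^2}$ we get
\begin{align*}
\ln\kappa=\frac{(s+\sigma)\Omega(s+\sigma)+(s-\sigma)\Omega(s-\sigma)}{2s}.
\end{align*}
At $\sigma=0$ this is the condition of Refs.~\cite{schuh,tpl}. At $\sigma\to1$ it reduces to the $j=0$ condition, as expected when one atom is infinitely heavy. For $j=2$ and $\sigma=0$,
\begin{equation*}
\ln\kappa=\frac{E\,\Omega(\sqrt{4E+1})+3(E-1)\,\Omega(\sqrt{4E-3})+\frac12}{4E-3}.
\end{equation*}
This agrees with Ref.~\cite{schuh} once the additive constant $2$ in the bracket of their arXiv formula is dropped. That constant would produce a pole at $E=3/4$, which is not a free level.

We now discuss the dimer, that is, the lowest root $E_j$. The lowest free level with angular momentum $j$ is
\begin{equation}\label{thr}
E_j^0=w_1w_2(j+1)^2+(d_j^2-1)/4,
\end{equation}
where $d_j$ is the distance from $-\sigma(j+1)$ to the nearest integer with the parity of $j$. For equal masses $d_j$ is $0$ for even $j$ and $1$ for odd $j$. The binding energy $\varepsilon_j=E_j^0-E_j>0$ is the unique solution of
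\begin{equation}\label{heat}
\int_0^\infty\Big[e^{-\varepsilon_jt}K_j(t)-\frac{e^{-\kappa^2t}}t\Big]dt=0,
\end{equation}
with
\begin{equation}\label{K}
K_j(t)=\sum_{N,k}W_{Nk}\,e^{-t(E_{Nk}-E_j^0)} .
\end{equation}
Since $K_j$ does not depend on $a$, an inequality for $K_j$ orders the binding energies at all scattering lengths simultaneously.

The first property is that rotation strengthens the binding. If $m_1/m_2=q_1/q_2$ with positive integers $q_1,q_2$, then
\begin{equation}\label{mono}
\varepsilon_{j+q_1+q_2}(a)>\varepsilon_j(a)\quad\text{for all }j\ge0,\ a>0 .
\end{equation}
The step gives each atom angular momentum in proportion to its mass. For equal masses $\varepsilon_{j+2}>\varepsilon_j$, and this step cannot be reduced to one. Indeed, for $a\to\infty$ the product $2\varepsilon_j\ln a$ tends to the total weight of the lowest level, which is $1$, $2$, and $6/5$ for $j=0$, $1$, and $2$.

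The second property concerns the shape of the equal-mass dimer. Following Ref.~\cite{tpl}, we place its center on the equator at longitude $\alpha$ and call $\gamma$ the angle between the bond and the meridian. For every $a$ and every $0<\theta<\pi$,
\begin{equation}\label{squeeze}
\Psi=e^{ij\alpha}\sum_{0\le2\ell\le j}G_{2\ell}(\theta)\sin^{2\ell}\gamma,\qquad G_{2\ell}(\theta)>0 .
\end{equation}
For $j\ge2$ the density at fixed separation therefore decreases strictly as the bond turns from the direction of motion to the perpendicular direction. The squeezing observed numerically in Ref.~\cite{tpl} thus occurs at all separations and all couplings. To prove Eqs.~(\ref{mono}) and (\ref{squeeze}) we use families of polynomials whose coefficients stay nonnegative under $e^{-t\hat T}$. This idea comes from correlation inequalities for classical spins \cite{ginibre,herbst}.

The third property concerns the model of Ref.~\cite{tpl}, in which two equal atoms move around a ring with a transverse harmonic confinement of frequency $\omega/2$, with $\omega=j$. Poisson summation of the Green function given there shows that its binding energy $\varepsilon^{\rm h}(\omega)$ solves Eq.~(\ref{heat}) with $K_j$ replaced by
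\begin{equation}\label{H}
H_\omega(t)=\sqrt{\frac{\omega/\pi}{1-e^{-\omega t}}}\ \sum_{k\in j+2\mathbb Z}e^{-t(k^2-d_j^2)/4}.
\end{equation}
The model was derived for $\varepsilon\lesssim j$, with an error estimated perturbatively as $\max\{\varepsilon,1\}/j$. We prove that there are absolute constants $C$, $C'$, and $j_0$ such that, for $j\ge j_0$ and all $a>0$,
\begin{gather}
\varepsilon^{\rm h}(j-C)\le\varepsilon_j\le\varepsilon^{\rm h}(j+C),\label{sandwich}\\
|\varepsilon_j-\varepsilon^{\rm h}(j)|\le C'\min\{1,\varepsilon_j/j\}.\label{error}
\end{gather}
The parity in Eq.~(\ref{H}) is held fixed when $\omega$ varies. We have not evaluated the constants, but both orders in Eq.~(\ref{error}) are attained. For $a\to0$ the difference $\varepsilon_j-\varepsilon^{\rm h}(j)$ tends to $1/3$. For $a\to\infty$ and even $j$ the ratio $\varepsilon_j/\varepsilon^{\rm h}(j)$ tends to $1+9/(8j)+O(j^{-2})$.

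In conclusion, Eqs.~(\ref{main}) and (\ref{wave}) solve the zero-range two-body problem on a sphere, including excited states and heteronuclear pairs. Rotation strengthens the binding at every coupling for any rational mass ratio. For equal masses it always squeezes the dimer once $j\ge2$, and the quasi-one-dimensional model is uniformly accurate.

The solution provides the pair levels and wave functions needed to interpret spectroscopy of rotating shells, in particular those made of two species \cite{jia}. It also gives the vacuum two-body input for theories of pairing at finite angular momentum. Throughout we have assumed an infinitely thin shell. Extending Eqs.~(\ref{squeeze})--(\ref{error}) to unequal masses is left open.

\appendix
\renewcommand\theequation{S\arabic{equation}}
\setcounter{equation}{0}

\vspace{2mm}
\textbf{Supplemental Material}

\section{A) Derivation of Eqs.~(\ref{main}) and (\ref{heat})}

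We start from the standard identity \cite{varshalovich}
\begin{equation}\label{3j}
\begin{pmatrix}l_1&l_2&j\\0&0&0\end{pmatrix}^2=\frac{A_{k_+}A_{k_-}A_n}{(2n+2j+1)A_{n+j}} .
\end{equation}
With $2n=N-j-1$,
\begin{equation}\label{Rprod}
\frac{A_n}{(2n+2j+1)A_{n+j}}=\frac{\prod_{i=1}^j(N-j-1+2i)}{\Delta(N)} .
\end{equation}
At $N=k$ the numerator equals $(-1)^{k_-}(2k_+-1)!!\,(2k_--1)!!$, while
\begin{equation}\label{Dprime}
\Delta'(k)=(-1)^{k_-}2^jk_+!\,k_-! .
\end{equation}
The residue is therefore $p_k$, and Eq.~(\ref{Rprod}) equals $R(N)$. This proves Eq.~(\ref{W}). The large-$N$ limit gives $\sum_kp_k=1$.

Let $\Pi_l=(2l+1)P_l/(4\pi)$ be the kernel of the projector on angular momentum $l$. The first line of Eq.~(\ref{BP}) gives $\Psi=\sum_{l_1,l_2}B_{l_1l_2}/(E_{Nk}-E)$, with
\[
B_{l_1l_2}=\int\Pi_{l_1}(\vec r_1\cdot\vec r)\,(\vec e\cdot\vec r)^j\,\Pi_{l_2}(\vec r\cdot\vec r_2)\,d\vec r .
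\]
These functions have three properties. Completeness gives $\sum_{l_1}B_{l_1l_2}=u^j\Pi_{l_2}(z)$. The Cauchy-Schwarz inequality gives $|B_{l_1l_2}|\le\sqrt{(2l_1+1)(2l_2+1)}/(4\pi)$. The integral of three Legendre polynomials gives $B_{l_1l_2}=u^jW_{Nk}/(4\pi)$ at $\vec r_1=\vec r_2$.

We also need Dougall's expansion \cite{erdelyi},
\begin{equation}\label{dougall}
\sum_{l\ge0}\frac{(2l+1)P_l(z)}{l(l+1)-\lambda(\lambda+1)}=-\frac{\pi P_\lambda(-z)}{\sin\pi\lambda}.
\end{equation}
At $\lambda=-1/2$ it gives $\sum_l\Pi_l/(l+\frac12)^2=\ln(8/\theta)/(2\pi)+o(1)$. We subtract $u^j$ times this series from $\Psi$. Since $(E_{Nk}-E)^{-1}=(l_2+\frac12)^{-2}+O(l_2^{-3})$, the difference converges uniformly and can be evaluated term by term at contact. Using $\sum_{l\le\Lambda}(l+\frac12)^{-1}=\ln(4\Lambda)+\gamma_E+o(1)$, the Bethe-Peierls condition becomes
\begin{equation}\label{series}
-\ln\kappa=\lim_{\Lambda\to\infty}\Big[\frac12\sum_k\sum_{n=0}^\Lambda\frac{W_{Nk}}{E_{Nk}-E}-\ln\Lambda\Big].
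\end{equation}
For $\sigma=0$ this is the series of Ref.~\cite{schuh}.

The right-hand side of Eq.~(\ref{series}) increases from $-\infty$ to $+\infty$ between consecutive poles and also below the first pole. This gives the count of roots stated in the main text. At $E=E_{Nk}$ the source is not orthogonal to the kernel of $\hat T-E$, so only states with zero contact amplitude are possible there.

To sum the series, we write $4(E_{Nk}-E)=(N-\nu_k)(N+\nu_{-k})$. For generic $E$, since $R$ is odd,
\begin{multline*}
\frac{(N^2-k^2)R(N)}{(N-\nu_k)(N+\nu_{-k})}\\
=\frac{\rho_k}{N-\nu_k}+\frac{\rho_{-k}}{N+\nu_{-k}}+\sum_{k'}\frac{\rho_{kk'}}{N-k'},
\end{multline*}
where
\[
\rho_k=\frac{(\nu_k^2-k^2)R(\nu_k)}{2s_k},\qquad
\rho_{kk'}=\frac{p_{k'}(k'^2-k^2)}{4(E_{k'k}-E)} .
\]
Here $E_{k'k}$ is Eq.~(\ref{levels}) at $N=k'$. The residues add up to one because the left-hand side behaves as $1/N$. Each fraction is summed with
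\[
\sum_{n=0}^\Lambda\frac2{N-x}=\ln\Lambda-\psi\Big(\frac{j+1-x}2\Big)+o(1).
\]
The logarithms cancel in Eq.~(\ref{series}). Relabeling $k\to-k$ in the second fraction and symmetrizing the third under $(k,k')\to(-k,-k')$ gives Eq.~(\ref{main}).

For $E<E_j^0$ we can replace the sharp cutoff by the factor $e^{-\tau(E_{Nk}-E)}$ with $\tau\to0$. The $n$th term of Eq.~(\ref{series}), summed over $k$, is $1/n+O(n^{-2})$, and $E_{Nk}=n^2+O(n)$. Since $\sum_{n\ge1}e^{-\tau n^2}/n=(\gamma_E-\ln\tau)/2+o(1)$, we obtain
\[
\int_\tau^\infty e^{-\varepsilon_jt}K_j\,dt=-\gamma_E-\ln(\kappa^2\tau)+o(1).
\]
The right-hand side is $\int_\tau^\infty e^{-\kappa^2t}dt/t+o(1)$, which proves Eq.~(\ref{heat}).

\section{B) Derivation of Eq.~(\ref{wave})}

Reductions of two-particle harmonics to derivatives of Legendre polynomials are known \cite{manakov}. We derive a product form that can be continued in the degree.

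The operator $u\hat\vartheta$ is the component along $\vec e$ of the surface gradient in $\vec r_1$, because $u\hat\vartheta z=v-uz$ and $u\hat\vartheta u=-u^2$. Let $f$ be a spherical harmonic of degree $l$. Applying $\vec e\cdot\nabla$ to the harmonic functions $r^lf$ and $r^{-l-1}f$ shows that $u(\hat\vartheta+l)f$ has degree $l-1$ and $u(\hat\vartheta-l-1)f$ has degree $l+1$. We apply $k_-$ lowering steps and then $k_+$ raising steps to $P_l(z)$, and move all factors $u$ to the left with $\hat\vartheta u=u(\hat\vartheta-1)$. The result is $u^j\hat Q_k(l)P_l(z)$. This function has $l_1=l+k$ and $l_2=l$, and it vanishes if $l<k_-$.

Next, with $N=2l+1+k$, we have the polynomial identity
\begin{equation}\label{unity}
1=\sum_k(-1)^{k_+}\binom j{k_+}\frac{N+k}{\Delta(N)}\,\hat Q_k(l).
\end{equation}
It is trivial for $j=0$. To pass from $j$ to $j+1$, we set $x=2l+1$, so that $\Delta(N)=\prod_{i=-k_-}^{k_+}(x+2i)$, and multiply each term by
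\[
1=\frac{(\hat\vartheta+l-2k_-)-(\hat\vartheta-l-1-2k_+)}{N+k}.
\]
The coefficients at the new level, where $k_++k_-=j+1$, have the required form because
\begin{multline*}
\binom j{k_+}(x-2k_-)+\binom j{k_+-1}(x+2k_+)\\
=\binom{j+1}{k_+}(x+2k_+-2k_-).
\end{multline*}

Equation~(\ref{unity}) splits the source $u^j\sum_l\Pi_l$ into eigenfunctions of $\hat T$. Hence $\Psi=(u^j/4\pi)\sum_{l\ge0}\hat g(l)P_l(z)$, where
\begin{equation}\label{g}
\hat g(l)=\sum_k(-1)^{k_+}\binom j{k_+}\frac{(N^2-k^2)\,\hat Q_k(l)}{\Delta(N)(E_{Nk}-E)} .
\end{equation}
This is a polynomial in $\hat\vartheta$ whose coefficients are rational in $l$ and decay as $1/l$. It obeys $\hat g(-l-1)=-\hat g(l)$, which follows from $\hat Q_{-k}(-l-1)=\hat Q_k(l)$ and $\Delta(-N)=(-1)^{j+1}\Delta(N)$.

The poles produced by $\Delta$ cancel in pairs. The term $k$ has a pole at $N=k'$, that is, at $l=b-1/2$ with $b=(k'-k)/2$. The term $-k'$ has a pole at the same $l$, where its own $N$ equals $-k$.

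At this point both operators $\hat Q$ are products of factors $\hat\vartheta+l-2i$. For the first term $i$ runs over $[0,k_-)$ and $[b,k'_+)$, and for the second over $[0,k'_+)$ and $[b,k_-)$. These lists coincide, including multiplicities. The energy denominators coincide as well. By Eq.~(\ref{Dprime}), so do the signed binomials divided by $\Delta'$, both being $(-1)^{k_++k'_-}j!/(2^jk_+!k_-!k'_+!k'_-!)$. The remaining factors, $k'^2-k^2$ and $k^2-k'^2$, are opposite. If $k'=-k$ they vanish.

Only the poles at $l=\lambda_k$ and $l=-\lambda_k-1$ survive. Near the first, $E_{Nk}-E\simeq s_k(l-\lambda_k)$, and the antisymmetry of $\hat g$ gives the same residue at the second. Therefore
\begin{multline*}
\hat g(l)=\sum_k(-1)^{k_+}\binom j{k_+}\frac{(\nu_k^2-k^2)\hat Q_k(\lambda_k)}{s_k\Delta(\nu_k)}\\
\times\frac{2l+1}{l(l+1)-\lambda_k(\lambda_k+1)} .
\end{multline*}
The operators $u^j\hat Q_k(\lambda_k)$ have smooth coefficients, so they can be taken out of the sum over $l$, which converges as a distribution. Equation~(\ref{dougall}) then gives Eq.~(\ref{wave}).

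\section{C) Proof of Eq.~(\ref{mono})}

Let $w=\vec e\cdot(\vec r_1\times\vec r_2)$. The Gram determinant of $\vec e,\vec r_1,\vec r_2$ gives
\begin{equation}
D\equiv-w^2=u^2+v^2-2zuv .
\end{equation}
Consider a monomial $M=z^nu^sv^{s'}D^h$. As a polynomial in $\vec r_1$, written through $z$, $u$, and $w$, it is homogeneous of degree $l=n+s+2h$. On the unit sphere $\hat L_1^2M=l(l+1)M-\nabla_1^2M$. The only nonzero scalar products among the gradients of $z,u,w$ are $(\nabla_1z)^2=1$, $\nabla_1z\cdot\nabla_1u=v$, and $(\nabla_1w)^2=-v^2$. Thus
\begin{equation}\label{L1}
\hat L_1^2M=\big[l(l+1)-\partial_z^2-2v\partial_u\partial_z+v^2\partial_w^2\big]M,
\end{equation}
and $\hat L_2^2$ follows by exchanging $u$ and $v$.

Note that $-\partial_w^2D^h=2h(2h-1)D^{h-1}$. Hence $-\hat T$ acts on the finite list of monomials of bounded degree through a matrix with nonnegative off-diagonal entries. The exponential of such a matrix is nonnegative. It follows that $e^{-t\hat T}$ preserves the cone $\mathcal C$ of nonnegative combinations of monomials. Linear relations among the monomials do not affect this conclusion.

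Put $j'=j+q_1+q_2$, $F=u^{q_1}v^{q_2}$, and $\bar q=w_1q_1=w_2q_2=q_1q_2/(q_1+q_2)$. Since $\sigma(q_1+q_2)=q_2-q_1$ has the parity of $q_1+q_2$, we have $d_{j'}=d_j$. Equation~(\ref{thr}) then gives $E_{j'}^0-E_j^0=\bar q(j+j'+2)$. For $\chi=z^nu^sv^{s'}$ with $s+s'=j$, Eq.~(\ref{L1}) yields
\begin{multline*}
(\hat TF-F\hat T)\chi=\bar q\,(4n+j+j'+2)F\chi\\
-2\bar q\Big(\frac vu+\frac uv\Big)F\partial_z\chi .
\end{multline*}
Using $n\chi=z\partial_z\chi$, this becomes
\begin{equation}
(\hat T-E_{j'}^0)F\chi=F(\hat T-E_j^0)\chi-\hat V\chi,
\end{equation}
with $\hat V=2\bar q\,u^{q_1-1}v^{q_2-1}D\,\partial_z$. In terms of $\hat U_j(t)=e^{-t(\hat T-E_j^0)}$, Duhamel's formula reads
\begin{equation}\label{duhamel}
\hat U_{j'}(t)F\chi-F\hat U_j(t)\chi=\int_0^t\hat U_{j'}(t-\tau)\hat V\hat U_j(\tau)\chi\,d\tau .
\end{equation}

We take $\chi=u^j\delta_\Lambda$, where
\begin{equation}\label{deltaL}
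\delta_\Lambda=\frac{\Lambda+1}{4\pi}Y^\Lambda,\qquad Y=\frac{1+z}2 .
\end{equation}
Then $\hat U_j(\tau)\chi$ is a nonnegative combination of monomials without $D$, so the right-hand side of Eq.~(\ref{duhamel}) belongs to $\mathcal C$. In particular, it is nonnegative at $\vec r_1=\vec r_2=(1,0,0)$, where $u=v=z=1$ and $D=0$. As $\Lambda\to\infty$, $\delta_\Lambda$ tends to the delta function. The heat kernel is smooth, so the left-hand side at that point tends to $(K_{j'}-K_j)/(4\pi)$. We conclude that $K_{j'}(t)\ge K_j(t)$ for all $t>0$.

The inequality is strict at small $t$. Let $h_t(\theta)$ be the kernel of $e^{-t\hat L^2}$. Then
\[
K_j(t)=4\pi e^{tE_j^0}\int h_{w_1t}\,h_{w_2t}\,P_j(\cos\theta)\,d\vec r .
\]
The positive weight $h_{w_1t}h_{w_2t}$ has total mass $h_t(0)$, with $4\pi h_t(0)=1/t+1/3+o(1)$. For $t\to0$ it is asymptotically Gaussian with $\langle\theta^2\rangle=4w_1w_2t$. Expanding $P_j\simeq1-j(j+1)\theta^2/4$, we find
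\begin{equation}\label{smallt}
K_j=\frac1t+\frac13+w_1w_2(j+1)+\frac{d_j^2-1}4+o(1).
\end{equation}
The constant term is larger for $j'$ than for $j$. The integral in Eq.~(\ref{heat}) decreases with the binding energy and increases with $K$, so Eq.~(\ref{mono}) follows.

\section{D) Proof of Eq.~(\ref{squeeze})}

Let $\sigma=0$. On functions of $z$ multiplied by homogeneous polynomials of degree $j$ in $u,v$, Eq.~(\ref{L1}) gives
\begin{multline*}
\hat T-\frac{j(j+2)}4=-(1-z^2)\partial_z^2+(j+2)z\partial_z\\
-(v\partial_u+u\partial_v)\partial_z+\tfrac14(u\partial_u-v\partial_v)^2 .
\end{multline*}
We change variables to $Y$, $c=(u+v)/2$, and $\eta=(u-v)/(2\sqrt{-1})$. Then $v\partial_u+u\partial_v=j-2\eta\partial_\eta$ and $(u\partial_u-v\partial_v)^2=-(\eta\partial_c-c\partial_\eta)^2$. For $[n,i]=Y^nc^{j-i}\eta^i$, with even $i$ and $0\le i\le j$, we obtain
\begin{equation}\label{cone2}
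\begin{aligned}
\hat T[n,i]={}&\big(n(n+j+1)+b_i\big)[n,i]\\
&-n(n+j-i)[n-1,i]\\
&-\tfrac14(j-i)(j-i-1)[n,i+2]\\
&-\tfrac14i(i-1)[n,i-2],
\end{aligned}
\end{equation}
where $b_i=[j(j+3)+2i(j-i)]/4$. All off-diagonal entries are nonpositive. Hence $e^{-t\hat T}$ preserves nonnegative combinations of the $[n,i]$. So does $(\hat T-E_j)^{-1}=\int_0^\infty e^{t(E_j-\hat T)}dt$, which converges in the sector $j$ because $E_j<E_j^0$.

The source in Eq.~(\ref{BP}) is the limit of $c^j\delta_\Lambda$, a positive multiple of $[\Lambda,0]$. At each $Y\in(0,1)$ the functions $c^{j-i}\eta^i$ are linearly independent as functions of the orientation of the pair. We can therefore take the limit coefficient by coefficient, in the sense of distributions:
\[
\Psi=\sum_{i\ {\rm even}}g_i(Y)\,c^{j-i}\eta^i,\qquad g_i\ge0 .
\]
On $0<Y<1$ the $g_i$ are smooth and satisfy
\begin{multline*}
-Y(1-Y)g_i''+[(j+2)Y-j-1+i]g_i'+(b_i-E_j)g_i\\
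=\tfrac14(j-i+2)(j-i+1)g_{i-2}+\tfrac14(i+2)(i+1)g_{i+2},
\end{multline*}
where functions with indices outside $[0,j]$ are zero.

Suppose that $g_i(Y_0)=0$ at an interior point. This is a minimum, so $g_i'(Y_0)=0$ and the left-hand side is nonpositive there. The right-hand side is nonnegative, which forces $g_{i\pm2}(Y_0)=0$. By iteration all $g_i$ and $g_i'$ vanish at $Y_0$. Uniqueness for the linear system then gives $\Psi=0$, a contradiction. Thus all $g_i$ are strictly positive.

With the center on the equator, $c=e^{i\alpha}\cos(\theta/2)$ and $\eta=\pm e^{i\alpha}\sin(\theta/2)\sin\gamma$. This proves Eq.~(\ref{squeeze}), with $G_{2\ell}=g_{2\ell}\cos^{j-2\ell}(\theta/2)\sin^{2\ell}(\theta/2)$.

\section{E) Proof of Eqs.~(\ref{sandwich}) and (\ref{error})}

Let $\sigma=0$ and let $j$ be large. All implied constants are absolute, and $f\asymp g$ means that $f/g$ lies between two positive constants. We first show that
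\begin{equation}\label{KH}
\ln[K_j(t)/H_j(t)]=O(\min\{t,1/j\}).
\end{equation}

Consider $t\ge1/j$. We have $E_{Nk}-E_j^0=n(n+j+1)+(k^2-d_j^2)/4$, while
\[
H_j=\sqrt{j/\pi}\sum_{n\ge0}A_ne^{-tjn}\sum_{k\in j+2\mathbb Z}e^{-t(k^2-d_j^2)/4}.
\]
For $|k|\le j/2$, Stirling's formula in Eq.~(\ref{3j}) gives
\[
W_{Nk}=\sqrt{j/\pi}\,A_n\big[1+O\big((n+1)^2/j+k^2/j^2\big)\big].
\]
Also $e^{-tn(n+1)}=1+O(tn^2)$. We average these corrections with the weights that appear in $H_j$. Since $tj\ge1$, the averages of $(n+1)^2$, $tn^2$, and $k^2$ are $O(1)$, $O(te^{-tj})=O(1/j)$, and $O(1+1/t)=O(j)$, respectively. The terms with $|k|>j/2$ are exponentially small in $j$ in both sums, because $W_{Nk}=O(j^{3/2}(n+1)^2A_n)$. Hence $K_j/H_j=1+O(1/j)$.

For $t\le1/j$ a termwise comparison is too crude, because the corrections from $N$ and from $k$ cancel each other. We use an exact identity that both variables obey. Set $\omega^2=j(j+1)$. Let $\langle\cdot\rangle$ denote the average over $x=N$ with weight $R(N)e^{-tN^2/4}$, or over $x=k$ with weight $p_ke^{-tk^2/4}$. Equation~(\ref{W}) gives
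\begin{equation}\label{logder}
-\partial_t\ln K_j=\frac14\bigg[\frac{\langle N^4\rangle-\langle k^4\rangle}{\langle N^2\rangle-\langle k^2\rangle}-(j+1)^2-d_j^2\bigg].
\end{equation}
By Eqs.~(\ref{pR}) and (\ref{Rprod}), both $f=R$ and $f=p$ satisfy
\[
f(x+2)[(x+2)(x+1)-\omega^2]=f(x)[x(x+1)-\omega^2].
\]
We multiply by $(x+1)e^{-t(x+1)^2/4}$ and sum over $x$. There are no boundary terms, since $x(x-1)=\omega^2$ at $x=j+1$ and $x=-j$, and $x(x+1)=\omega^2$ at $x=j$. For both averages the result is
\begin{equation}\label{virial}
\Big\langle(x^2-\omega^2+1)\,x\sinh\frac{tx}2-(2x^2-\omega^2)\cosh\frac{tx}2\Big\rangle=0 .
\end{equation}

We need three bounds. First, $\langle k^2\rangle$ decreases with $t$, and Eq.~(\ref{virial}) shows that it equals $\omega^2/2$ at $t=0$. Since $N>\omega$,
\begin{equation}\label{b1}
\langle N^2\rangle-\langle k^2\rangle\ge\langle N^2\rangle/2\ge\omega^2/2 .
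\end{equation}
Second, with $\xi=t(N^2-\omega^2)>0$,
\begin{equation}\label{b2}
\langle N^2e^{\xi/8}\rangle=O(\langle N^2\rangle).
\end{equation}
To see this, put $e_n=n(n+j+1)$, so that $\xi/8=te_n/2+O(1)$. We compare the terms $n=2i$ and $n=2i+1$ of $\sum N^2Re^{-te_n/2}$ with the term $n=i$ of $\sum N^2Re^{-te_n}$. In the former, $e_n\ge2e_i$, $R$ is no larger, and $N$ is at most three times larger. Third,
\begin{equation}\label{b3}
\langle e^{tk^2/8}\rangle=O(1).
\end{equation}
This is trivial for $tj^2\le1$. Otherwise we use $p_k\asymp1/j$ for $|k|\le j/2$. It gives $\sum p_ke^{-tk^2/4}\gtrsim1/(j\sqrt t)$ and $\sum p_ke^{-tk^2/8}\lesssim1/(j\sqrt t)+e^{-tj^2/32}\lesssim1/(j\sqrt t)$. In particular, $\langle k^2\rangle=O(1/t)$ and $\langle k^4\rangle=O(1/t^2)$.

Define $\zeta=(t\omega/2)\coth(t\omega/2)=1+O(t^2\omega^2)$. For $x=N$ we replace $\cosh y$ and $\sinh y/y$, where $y=tN/2$, by their values at $y=t\omega/2$. Each changes by $O(t\xi e^{\sqrt\xi/2})$. Equations~(\ref{virial}) and (\ref{b2}) then give
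\[
\tfrac t2\langle N^2(N^2-\omega^2)\rangle=\zeta\langle2N^2-\omega^2\rangle+O(t\langle N^2\rangle).
\]
For $x=k$ we replace both functions by one, with errors $O(t^2k^2)$. Equations~(\ref{virial}) and (\ref{b3}) give
\[
\tfrac t2\langle k^2(k^2-\omega^2)\rangle=\langle2k^2-\omega^2\rangle+O(t\omega^2).
\]
By the same bounds, $(\zeta-1)\langle N^2-\omega^2\rangle$ and $(\zeta-1)\langle k^2\rangle$ are $O(t\langle N^2\rangle)$. The two relations therefore take the common form
\[
\tfrac t2\langle x^2(x^2-\omega^2)\rangle=(1+\zeta)\langle x^2\rangle-\omega^2+O(t\langle N^2\rangle).
\]
We subtract one from the other and use Eqs.~(\ref{logder}) and (\ref{b1}):
\begin{equation}
-\partial_t\ln K_j=\frac1{2t}+\frac{\omega/2}{e^{\omega t}-1}+O(1).
\end{equation}
The function $H_\omega$ satisfies the same relation, because Poisson summation gives $\sum_ke^{-tk^2/4}=\sqrt{\pi/t}\,[1+2\sum_{i\ge1}(-1)^{ij}e^{-\pi^2i^2/t}]$. Both $tK_j$ and $tH_\omega$ tend to one as $t\to0$, so integration gives $\ln(K_j/H_\omega)=O(t)$.

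For any $\omega>0$ we have
\begin{equation}\label{dH}
\partial_\omega\ln H_\omega=\frac1{2\omega}\Big(1-\frac{\omega t}{e^{\omega t}-1}\Big)\asymp\frac t{1+\omega t}.
\end{equation}
The upper bound allows us to replace $\sqrt{j(j+1)}$ by $j$, which completes the proof of Eq.~(\ref{KH}). The lower bound then gives $H_{j-C}\le K_j\le H_{j+C}$ for a sufficiently large constant $C$ and all large $j$. By Eq.~(\ref{heat}) this implies Eq.~(\ref{sandwich}).

Finally, differentiating Eq.~(\ref{heat}) for the harmonic model gives
\[
\partial_\omega\varepsilon^{\rm h}=\frac{\int_0^\infty e^{-\varepsilon^{\rm h}t}\,\partial_\omega H_\omega\,dt}{\int_0^\infty e^{-\varepsilon^{\rm h}t}\,tH_\omega\,dt},
\]
which is $O(1)$ by Eq.~(\ref{dH}). Moreover, $tH_\omega\asymp\varphi(t)\equiv\sqrt{(1+t)(1+\omega t)}$, so that $\partial_\omega H_\omega\asymp\varphi/(1+\omega t)\le2\varphi'/\omega$. Integration by parts gives $\int e^{-\varepsilon t}\varphi'dt\le\varepsilon\int e^{-\varepsilon t}\varphi\,dt$. Hence also $\partial_\omega\varepsilon^{\rm h}=O(\varepsilon^{\rm h}/\omega)$. These two estimates and Eq.~(\ref{sandwich}) prove Eq.~(\ref{error}).

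The limits quoted after Eq.~(\ref{error}) follow from Eq.~(\ref{heat}). For $a\to0$, $\varepsilon-\kappa^2$ tends to the constant term of the small-$t$ expansion. By Eq.~(\ref{smallt}) this is $1/3+(j+d_j^2)/4$ for $K_j$, whereas it is $(j+d_j^2)/4$ for $H_j$. For $a\to\infty$, $\varepsilon$ is proportional to the weight of the lowest level. For even $j$ this weight is $\sqrt{j/\pi}$ in the harmonic model, while on the sphere it is
\[
\frac{(j+1)^2A_{j/2}^2}{(2j+1)A_j}=\sqrt{\frac j\pi}\Big[1+\frac9{8j}+O(j^{-2})\Big].
\]

\end{document}
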